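\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\sua}{\mathfrak{su}}

\begin{document}
\title{Symmetries of flying saucers from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eastwood and Nurowski showed that three man{\oe}uvres of a flying saucer define flat geometries, with symmetry algebras $\sla(4,\R)$, $\sua(2,2)$ and split $\mathfrak g_2$. We give one short proof for all three. The generating function of a symmetry is killed by the squares of certain vector fields. Commuting two such squares bounds the number of symmetries by $11+q$, where $q$ counts the quadrics through two skew lines ($q=4$) or through a twisted cubic ($q=3$). Explicit formulas show that the bound is attained. The proof uses no computer algebra, Cartan connection, Tanaka prolongation or Lie algebra cohomology.
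\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{What are the three man{\oe}uvres?}
A flying saucer is a disc with centre $\vec r\in\R^3$ and unit normal $\vec n$, whose centre may only move in the plane of the disc. So its positions form the manifold $\cC=\R^3\times\mathbb S^2$, and its velocities lie in $\cD=\ker(\vec n\cdot\der\vec r)$. On the part $\cC_>$ where $\vec n$ points upwards, write $\vec r=(x,y,z)$ and let $\vec n$ be proportional to $(-a,-b,1)$. Then $\cD$ is the contact distribution $\ker\omega^0$, where
\begin{equation}\label{darboux}
\omega^0=\der z-a\,\der x-b\,\der y,\qquad \Omega:=\der\omega^0=\der x\wedge\der a+\der y\wedge\der b .
\end{equation}

Each man{\oe}uvre of \cite{EN} asks the velocity to be null for a tensor on $\cD$. In the \emph{attacking mode} the centre moves along the axis of rotation $\vec n\times\der\vec n$, and in the \emph{landing mode} it moves orthogonally to this axis. The respective tensors are
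\[
g=\der\vec r\cdot\der\vec n\qquad\text{and}\qquad \hat g=\der\vec r\cdot(\vec n\times\der\vec n).
\]
The \emph{$G_2$ mode} is defined on $\cC_>$. Its tensor is $\Upsilon(\der w)$, where $(w_1,w_2,w_3,w_4)=(x,y,-b/3,a)$ and
\[
\Upsilon(w)=3w_2^2w_3^2-4w_1w_3^3-4w_2^3w_4+6w_1w_2w_3w_4-w_1^2w_4^2 .
\]
A \emph{symmetry} is a smooth vector field whose local flow preserves $\cD$, and preserves the tensor up to scale. A structure is \emph{flat} if it is locally equivalent to its homogeneous model. The models are described in Sections \ref{sA}--\ref{sG}. Here is the main result of \cite{EN}.

\begin{theorem}[Eastwood--Nurowski]\label{main}\leavevmode
\begin{itemize}
\item[(A)] The attacking mode defines the flat Legendrean contact structure. Its symmetry algebra is $\sla(4,\R)$.
\item[(L)] The landing mode defines the flat CR structure with Levi form of signature $(1,1)$. Its symmetry algebra is $\sua(2,2)$.
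\item[($G_2$)] The $G_2$ mode defines the flat $G_2$ contact structure. Its symmetry algebra is the split real form of $\mathfrak g_2$.
\end{itemize}
In each case the algebra is the same on every nonempty connected open subset.
\end{theorem}

\subsection{Earlier proofs}
The difficulty is to show that no symmetry has been missed. In \cite{EN} the symmetry equations are solved with the help of Maple. The companion paper \cite{EN2}, following Takeuchi and LeBrun, obtains the first two structures from projective and conformal geometry and reads off flatness from harmonic curvature. On that route the symmetry algebra of the model comes from the theory of parabolic geometries \cite{CS}, that is, from Yamaguchi's prolongation theorem \cite{Ya}, which rests on Kostant's computation of Lie algebra cohomology. The third structure is due to Engel \cite{En}. D.~The \cite{The} computes its symmetries by hand, and takes the bound on their number from the general theory. The recent work \cite{FH} on adjoint varieties also relies on Yamaguchi's theorem. For (A) alone there is Lie's elementary computation of the point symmetries of $z_{xx}=z_{xy}=z_{yy}=0$. It needs the symmetries to descend to $\R^3$, which fails in the other two modes.

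Our contribution is Proposition \ref{bound}. It gives the sharp bound in all three modes, and its proof takes two paragraphs. The ingredients around it are known. Equations of the form \eqref{eq} describe CR and multicontact vector fields on Heisenberg groups in \cite{KR,CDKR}. Bounds for such systems are derived from representation theory in \cite{EG}. That the quadrics through a Legendrean variety generate its linear symplectic symmetries is shown in \cite{Bu}. The first paragraph of our proof is the familiar link between prolongations and secant varieties; see \cite{LM}.

\section{Counting the symmetries of a cone field}\label{sB}

\subsection{One equation for a symmetry}
We work on $\R^5$ with the forms \eqref{darboux}. Let $V=\R^4$ be the space of the variables $w=(x,y,a,b)$, with the symplectic form $\Omega$. For $u$ in $V$ or in $V^\C$ put
\[
Z_u=u_x(\partial_x+a\partial_z)+u_y(\partial_y+b\partial_z)+u_a\partial_a+u_b\partial_b,\qquad T=\partial_z .
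\]
The map $u\mapsto Z_u$ identifies $V$ with each fibre of $\cD$, and
\begin{equation}\label{heis}
[Z_u,Z_v]=-\Omega(u,v)\,T,\qquad [Z_u,T]=0 .
\end{equation}
Write a vector field as $X=fT+Z_\xi$, where $f=\omega^0(X)$ and $\xi$ is a $V$-valued function. Then
\[
[Z_u,X]=\big(Z_uf-\Omega(u,\xi)\big)T+Z_{Au},\qquad\text{where } Au:=Z_u\xi .
\]
So $X$ preserves $\cD$ exactly when $Z_uf=\Omega(u,\xi)$ for all $u$. Every function $f$ is therefore the \emph{generating function} of a unique contact field $X_f$, and for this field
\begin{equation}\label{hess}
Z_uZ_vf=\Omega(v,Au).
\end{equation}

By a \emph{Lagrangean cone} we mean a closed submanifold $K$ of $V\setminus\{0\}$, or a closed complex submanifold of $V^\C\setminus\{0\}$, which is stable under scaling and has Lagrangean tangent spaces. It defines a field of cones in $\cD$ or $\cD^\C$. The flow of $X_f$ transports vectors of $\cD$ by the equation $\dot u=Au$. It thus preserves the cones exactly when, at every point, $Au\in \mathrm T_uK$ for all $u\in K$. As $\mathrm T_uK$ is Lagrangean, \eqref{hess} turns this condition into
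\[
Z_uZ_vf=0\qquad\text{for } u\in K,\ v\in\mathrm T_uK .
\]
Taking $v=u$ gives $Z_u^2f=0$. Conversely, differentiating $Z_u^2f=0$ with respect to $u$ in the direction $v\in\mathrm T_uK$ gives $2Z_uZ_vf=0$, since $Z_u$ and $Z_v$ commute. This proves:

\begin{proposition}\label{gen}
The field $X_f$ preserves a Lagrangean cone $K$ if and only if
\begin{equation}\label{eq}
Z_u^2f=0\qquad\text{for all } u\in K .
\end{equation}
\end{proposition}

\subsection{The bound}
Our cones will have the following property.
\begin{itemize}
\item[($*$)] The sums $u+v$ with $u,v\in K$ and $\Omega(u,v)\ne0$ cover a nonempty open subset of $V$ (of $V^\C$, if $K$ is complex).
\end{itemize}
A polynomial vanishing on all these sums is then zero.

\begin{proposition}\label{bound}
Assume $(*)$, and let $q$ be the dimension of the space of real quadratic forms on $V$ that vanish on $K$. On any connected open subset of $\R^5$, the real solutions of \eqref{eq} form a space of dimension at most $11+q$. The solutions with $Tf=0$ are polynomials in $w$ of degree at most two.
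\end{proposition}

\begin{proof}
We bound the kernel and the image of $T$ on the space of solutions. Write $P=Z_u$, $Q=Z_v$ and $c=-\Omega(u,v)$. By \eqref{heis},
\begin{equation}\label{comm}
[P,Q]=cT,\qquad [P^2,Q]=2c\,PT,\qquad [P^2,Q^2]=2c\,(PQ+QP)\,T .
\end{equation}

\emph{The kernel.} On functions killed by $T$, the $Z_u$ are ordinary directional derivatives in $w$. If $f$ is such a solution and $u,v\in K$, then $(P+Q)^3f=0$, because each term contains $P^2$ or $Q^2$. By $(*)$ all third derivatives of $f$ vanish. So $f$ has degree at most two, and \eqref{eq} says that its quadratic part vanishes on $K$. The kernel has dimension $5+q$.

\emph{The image.} Let $f$ be any solution and $h=Tf$. For $u,v$ as in $(*)$ we have $P^2h=Q^2h=0$, and the last identity in \eqref{comm}, applied to $f$, gives $(PQ+QP)h=0$. Hence $Z_{u+v}^2h=0$, and $(*)$ shows that $Z_u^2h=0$ for \emph{every} $u\in V$. Now let $u,v\in V$ be arbitrary. Polarization gives $(PQ+QP)h=0$, that is,
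\begin{equation}\label{pq}
2PQh=c\,Th .
\end{equation}
Apply $P$ and use the middle identity in \eqref{comm}. The result is $4c\,PTh=c\,PTh$. For any $u\neq0$ we can choose $v$ with $c\ne0$, so all the $Z_u$ kill $Th$. By \eqref{heis}, $Th$ is constant. If this constant is zero, then $h$ is an affine function of $w$ by \eqref{pq}. So the image has dimension at most $1+5$.
\end{proof}

\subsection{Cones from metrics}
Suppose that a metric on $\cD$ is proportional to $\Omega(J\cdot,\cdot)$, where $J$ is a constant endomorphism of $V$ with $J^2=\pm\mathrm{Id}$. A symmetry preserves both the metric and $\Omega|_{\cD}$ up to scale. So it preserves $J$ up to scale, and hence the cone $K\subset V^\C$ of eigenvectors of $J$.

On an eigenspace the form $\Omega(J\cdot,\cdot)$ is both symmetric and skew, so it vanishes. The two eigenspaces are therefore complementary Lagrangean planes. They are paired nondegenerately by $\Omega$, which gives $(*)$. A quadratic form vanishing on both planes is a bilinear pairing between them, so $q\le4$. Propositions \ref{gen} and \ref{bound} now give:

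\begin{proposition}\label{fifteen}
On a connected open set, such a metric has at most $15$ independent symmetries.
\end{proposition}

\section{Attacking mode - the flag manifold}\label{sA}

In the coordinates on $\cC_>$, the metric $g$ is proportional on $\cD$ to
\[
2(\der x\,\der a+\der y\,\der b)=\Omega(J\cdot,\cdot),\qquad J(x,y,a,b)=(x,y,-a,-b).
\]
Rotated copies of $\cC_>$ cover $\cC$, so Proposition \ref{fifteen} applies near every point. The Legendrean contact structure is the splitting of $\cD$ into the eigenplanes of $J$. Along one of them the plane of the saucer stays fixed, and along the other its centre does.

The homogeneous model is the manifold of incident points and planes,
\[
\mathbb F=\{([p],[\pi])\in\R\mathbb P^3\times\R\mathbb P^{3*}:\ \pi\cdot p=0\}.
\]
Its contact distribution $\pi\cdot\der p=0$ is split by the fibres of the two projections. On this distribution we also have $\der\pi\cdot p=0$, so rescaling $p$ and $\pi$ only rescales the metric $\der\pi\cdot\der p$. The group $\mathbf{SL}(4,\R)$ acts transitively and preserves all these data.

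Send a saucer to its centre and its plane:
\[
p=(1,\vec r),\qquad \pi=(-\vec n\cdot\vec r,\ \vec n).
\]
This is a local diffeomorphism $\cC\to\mathbb F$ with $\pi\cdot\der p=\vec n\cdot\der\vec r$ and $\der\pi\cdot\der p=g$, and it matches the splittings. So the structure is flat, and $\sla(4,\R)$ acts on $\cC$ by symmetries. This algebra is simple and transitive, so it acts faithfully on every nonempty open set. It has dimension $15$. By Proposition \ref{fifteen}, a symmetry agrees near each point with a unique element of $\sla(4,\R)$, and on a connected set this element is the same throughout. This proves Theorem \ref{main}(A).\qed

\section{Landing mode - the hyperquadric}\label{sL}

\subsection{Coordinates with constant coefficients}
Here we give the letters $x,y,z,a,b$ a new meaning, taken from the classical isotropic model of Laguerre geometry (see \cite{PGM}). Let $(x,y)$ be stereographic coordinates of the \emph{normal}:
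\[
\vec n=\vec N/\rho,\qquad \vec N=(2x,\,2y,\,1-x^2-y^2),\qquad \rho=1+x^2+y^2 .
\]
With subscripts $x,y$ denoting derivatives, put
\[
z=\vec N\cdot\vec r,\qquad a=\vec N_x\cdot\vec r,\qquad b=\vec N_y\cdot\vec r .
\]
Since $\vec N,\vec N_x,\vec N_y$ form a basis, this identifies $\R^3\times(\mathbb S^2\setminus\{\text{south pole}\})$ with $\R^5$. If $r_3$ is the last component of $\vec r$, then
\[
\der z-a\,\der x-b\,\der y=\vec N\cdot\der\vec r,\qquad
\der a=\vec N_x\cdot\der\vec r-2r_3\,\der x,\qquad
\der b=\vec N_y\cdot\der\vec r-2r_3\,\der y .
\]
In particular $\cD$ is again given by \eqref{darboux}. Stereographic projection is conformal, so $\vec n\times\der\vec n=\vec n_y\,\der x-\vec n_x\,\der y$; the sign is seen at $x=y=0$. Hence on $\cD$
\[
\der x\,\der b-\der y\,\der a=(\vec N_y\,\der x-\vec N_x\,\der y)\cdot\der\vec r=\rho\,\hat g .
\]
Thus $2\rho\hat g=\Omega(J\cdot,\cdot)$ with $J(x,y,a,b)=(-y,x,-b,a)$. This $J$ is the CR structure of the landing mode, and Proposition \ref{fifteen} applies.

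\subsection{The CR embedding}
Put $\zeta_1=x+iy$, $\zeta_2=a+ib$ and $\zeta_3=2z-\bar\zeta_1\zeta_2$. With $\zeta_0=1$, these functions map $\R^5$ diffeomorphically onto the affine part of the hyperquadric
\[
\operatorname{Im}(\bar\zeta_0\zeta_3+\bar\zeta_1\zeta_2)=0\quad\text{in }\C\mathbb P^3 .
\]
The Hermitian form here has signature $(2,2)$, so this is the homogeneous CR model with Levi signature $(1,1)$. We have
\[
\der\zeta_3=2\omega^0+\bar\zeta_2\,\der\zeta_1-\bar\zeta_1\,\der\zeta_2 ,
\]
so $\der\zeta_1,\der\zeta_2,\der\zeta_3$ are all complex linear on $(\cD,J)$. The map is therefore a CR equivalence, and the structure is integrable and flat.

The group $\mathbf{SU}(2,2)$ acts transitively on the hyperquadric. It preserves $\cD$ and $J$, and hence $\Omega(J\cdot,\cdot)$ up to scale. Its Lie algebra is simple of dimension $15$. As in Section \ref{sA}, it is the whole symmetry algebra on any connected open subset of the chart. Finally, $\cC$ is the union of this chart and a rotated copy, and their intersection is connected. So these symmetries extend uniquely to $\cC$, and they give all symmetries on every connected open subset of $\cC$. This proves Theorem \ref{main}(L).\qed

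\section{\texorpdfstring{$G_2$}{G2} mode - the twisted cubic}\label{sG}

\subsection{At most fourteen symmetries}
We return to the coordinates on $\cC_>$. Identify $w\in V$ with the binary cubic $w_1\sigma^3+3w_2\sigma^2\tau+3w_3\sigma\tau^2+w_4\tau^3$, whose discriminant is $27\Upsilon(w)$. Let $e_1,\dots,e_4$ be the basis dual to the $w_i$, and let $K$ be the cone of nonzero cubes $(\alpha^3,\alpha^2\beta,\alpha\beta^2,\beta^3)$. On two cubes the form
\[
\Omega=\der w_1\wedge\der w_4-3\,\der w_2\wedge\der w_3
\]
takes the value $(\alpha\beta'-\beta\alpha')^3$. So $\mathbf{SL}(2,\R)$ preserves $\Omega$ as well as $\Upsilon$, and it is transitive on $K$.

The tangent planes of $K$ at $e_1$ and $e_4$ are $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$. They are Lagrangean and complementary, and $\Omega(e_1,e_4)=1$. So $K$ is a Lagrangean cone, and $(*)$ holds by the inverse function theorem. Restriction to $K$ maps the quadratic forms onto the sextics in $(\alpha,\beta)$, so $q=10-7=3$. Thus \eqref{eq} has at most $14$ independent solutions.

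The formula for $\Upsilon$ shows that $\partial^2\Upsilon/\partial w_1^2=-2w_4^2$. By $\mathbf{SL}(2,\R)$-invariance,
\begin{equation}\label{ups}
Z_u^2\Upsilon=-2\,\Omega(u,w)^2\qquad\text{for all }u\in K .
\end{equation}

We claim that a linear map $B$ with $B^*\Omega=\lambda\Omega$, $\lambda\neq0$, preserves $K$ if and only if it rescales $\Upsilon$. If $B$ preserves $K$, then by \eqref{ups} the quartic $\Upsilon\circ B-\lambda^2\Upsilon$ solves \eqref{eq}. So it is zero, by the last assertion of Proposition \ref{bound}. The converse holds because $K$ is the set of nonzero critical points of $\Upsilon$. Indeed, such a point has $\Upsilon=0$, so it has a multiple root, and up to scale and $\mathbf{SL}(2,\R)$ it is $e_1$ or $e_2$. At $e_1$ we have $\der\Upsilon=0$, and at $e_2$ we have $\der\Upsilon=-4\,\der w_4$.

By Proposition \ref{gen}, the symmetries of the $G_2$ mode are therefore exactly the $X_f$ with $f$ solving \eqref{eq}.

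\subsection{Fourteen symmetries}
Replace the coordinate $z$ by $t=2z-ax-by$. Then $T=2\partial_t$ and $Z_u=\partial_u+\Omega(u,w)\partial_t$. Hence $Z_u^2t=0$ and $Z_u^2(t^2)=2\,\Omega(u,w)^2$. Comparing with \eqref{ups}, we see that
\[
F=t^2+\Upsilon(w)
\]
solves \eqref{eq}. (This function is the known quartic norm; compare \cite{GKN,The}.)

Since $\mathcal L_{X_f}\omega^0=(Tf)\,\omega^0$, the generating function of $[X_f,X_h]$ is $\{f,h\}=X_fh-(Tf)h$. For the linear function $\ell_v=\Omega(w,v)$ we have $\xi=v$, and for $t$ we have $\xi=w$. Therefore
\begin{equation}\label{ad}
\{1,\cdot\}=2\partial_t,\qquad \{\ell_v,\cdot\}=\partial_v+\ell_v\,\partial_t,\qquad \{t,\cdot\}=2t\,\partial_t+\textstyle\sum_iw_i\,\partial_{w_i}-2 .
\end{equation}
Symmetries are closed under brackets, so all the following functions are solutions. We give $w$ weight $1$ and $t$ weight $2$, and write $\fs_k$ for the span of those of weight $k+2$.
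\[
\begin{array}{c|c|c|c|c}
\fs_{-2}&\fs_{-1}&\fs_0&\fs_1&\fs_2\\ \hline
1&\ell_v&t\text{ and the quadrics through }K&\{\ell_v,F\}=\partial_v\Upsilon+2t\,\ell_v&F
\end{array}
\]
The dimensions add up to $1+4+4+4+1=14$. So $\fs=\bigoplus\fs_k$ is the whole symmetry algebra on any connected open set.

\subsection{Why is this \texorpdfstring{$\mathfrak g_2$}{g2}?}
In a nonzero ideal of $\fs^\C$, take a nonzero polynomial of least weighted degree. The operators $\{\ell_v,\cdot\}$ lower the degree, so they kill it. By \eqref{ad} they are vector fields which, with their commutators, span the tangent space. So the polynomial is constant. Every nonzero ideal thus contains $1$ and $\{1,F\}=4t$, and it is not abelian because $\{1,t\}=2$. Hence $\fs^\C$ is semisimple. Any two nonzero ideals meet, so it is simple.

By the Killing--Cartan classification, $\mathfrak g_2$ is the only complex simple Lie algebra of dimension $14$, and its only real forms are the compact and the split one. The operator $\{t,\cdot\}$ has the real eigenvalue $k$ on $\fs_k$, so $\fs$ is the split form.

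It remains to compare with the model $G_2/P_2$. The Lie algebra of $P_2$ is the nonnegative part $\mathfrak p=\fs_0\oplus\fs_1\oplus\fs_2$ of the contact grading just found. At the base point of the model, the contact hyperplane is $\fs_{-1}$ and the cone is the orbit of highest weight vectors of $[\fs_0,\fs_0]$.

On $\R^5$ the algebra $\fs$ is transitive, with isotropy $\mathfrak p$ at the origin, where $\cD=\fs_{-1}$. The action of $\mathbf{SL}(2,\R)$ on $w$, with $t$ fixed, preserves $\Upsilon$, the weights, and $2\omega^0=\der t+\Omega(w,\der w)$. So $\fs_0=\R t\oplus\sla(2,\R)$, and the cone of highest weight vectors is $K$. By Lie's theorem, a transitive action of a Lie algebra is determined near a point by the isotropy subalgebra. This identifies a neighbourhood of the origin with an open subset of $G_2/P_2$. The two structures are invariant and agree at the origin, so they agree near it. The flows of the $X_{\ell_v}$ carry the origin to any point of $\R^5$. This proves Theorem \ref{main}($G_2$).\qed

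\section{Outlook}

\subsection{Explicit vector fields}
The symmetries tabulated in \cite{EN} can be recovered from
\[
X_f=f\,\partial_z-f_a(\partial_x+a\partial_z)-f_b(\partial_y+b\partial_z)+(f_x+af_z)\,\partial_a+(f_y+bf_z)\,\partial_b .
\]
In the attacking mode, $f$ runs through the bilinear forms in $(1,x,y,z)$ and $(1,a,b,z-ax-by)$. In the landing mode it runs through the Hermitian forms in $(1,\zeta_1,\zeta_2,\zeta_3)$, in the coordinates of Section \ref{sL}. In the $G_2$ mode it runs through the table in Section \ref{sG}.

\subsection{Higher dimensions}
The proof of Proposition \ref{bound} uses $\dim V=4$ only to count affine functions. In general it gives the bound $2\dim V+3+q$. For two complementary Lagrangean subspaces of $\R^{2n}$ this is $4n+3+n^2=\dim\sla(n+2,\R)$, so the bound is again sharp.

\begin{thebibliography}{99}
\bibitem{Bu} J. Buczy\'nski, \emph{Properties of legendrian subvarieties of projective space}, arXiv:math/0503528.
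\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Amer. Math. Soc., 2009.
\bibitem{CDKR} M. Cowling, F. De Mari, A. Kor\'anyi and H. M. Reimann, \emph{Contact and conformal maps on Iwasawa $N$ groups}, Rend. Mat. Acc. Lincei (9) \textbf{13} (2002).
\bibitem{EG} M. Eastwood and A. R. Gover, \emph{Prolongation on contact manifolds}, arXiv:0910.5519.
\bibitem{EN} M. Eastwood and P. Nurowski, \emph{Aerobatics of flying saucers}, arXiv:1810.04852.
\bibitem{EN2} M. Eastwood and P. Nurowski, \emph{Aerodynamics of flying saucers}, arXiv:1810.04855.
\bibitem{En} F. Engel, \emph{Sur un groupe simple \`a quatorze param\`etres}, C. R. Acad. Sci. Paris \textbf{116} (1893).
\bibitem{FH} B. Fu and J.-M. Hwang, \emph{Contact fundamental forms and adjoint varieties}, arXiv:2609.02105.
\bibitem{GKN} M. G\"unaydin, K. Koepsell and H. Nicolai, \emph{Conformal and quasiconformal realizations of exceptional Lie groups}, Comm. Math. Phys. \textbf{221} (2001).
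\bibitem{KR} A. Kor\'anyi and H. M. Reimann, \emph{Foundations for the theory of quasiconformal mappings on the Heisenberg group}, Adv. Math. \textbf{111} (1995).
\bibitem{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003).
\bibitem{PGM} H. Pottmann, P. Grohs and N. J. Mitra, \emph{Laguerre minimal surfaces, isotropic geometry and linear elasticity}, Adv. Comput. Math. \textbf{31} (2009).
\bibitem{The} D. The, \emph{Exceptionally simple PDE}, arXiv:1603.08251.
\bibitem{Ya} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993).
\end{thebibliography}

\end{document}
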